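\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\widetilde H^s(\Omega)}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\supp}{supp}

\title[H\"older stability for nonlocal wave equations]{H\"older stability in the Calder\'on problem for nonlinear nonlocal wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
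\keywords{Fractional Laplacian, wave equations, nonlinear PDEs, inverse problems, stability, Runge approximation, averaging.}
\subjclass[2020]{Primary 35R30; secondary 35R11, 35L71.}

\begin{document}

\begin{abstract}
The Calder\'on problem for the linear nonlocal wave equation is severely ill-posed. We show that a nonlinearity removes this ill-posedness. Consider $\partial_t^2u+(-\Delta)^su+f(x,u)=0$, where $f$ is odd in $u$ and $\partial_uf$ is H\"older continuous and bounded below. The exterior Dirichlet-to-Neumann map determines the nonlinear part of $f$ with H\"older stability. It also determines the linear potential with H\"older stability at every point where $f$ is not linear. No homogeneity is assumed. The inputs are supported in an arbitrary exterior open set, the output may be recorded at a single point, and the measurement time is arbitrarily short. The estimates hold on compact subsets of the domain, and up to the boundary when the boundary is analytic. For $0<s<1$ we prove that no such estimate holds for the linear equation.
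\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{fractional Calder\'on problem}, introduced by Ghosh, Salo and Uhlmann \cite{GSU20}, asks for the potential $q$ in
\[
((-\Delta)^s+q)u=0\quad\text{in }\Omega
\]
from the \emph{Dirichlet-to-Neumann (DN) map} $u|_{\Omega_e}\mapsto(-\Delta)^su|_{\Omega_e}$. Here $\Omega\subset\R^n$ is a bounded domain and $\Omega_e=\R^n\setminus\overline\Omega$. Its solution rests on the unique continuation principle for $(-\Delta)^s$ and on the resulting \emph{Runge approximation property}: solutions generated from any open subset of $\Omega_e$ are dense in $L^2(\Omega)$. Very general uniqueness theorems have followed. For example, the output may be recorded at one point \cite{HL26}, and on closed manifolds the metric can be recovered together with the potential \cite{FKU26}.

The stability theory is much less favorable. R\"uland and Salo proved that Runge approximation has exponential cost and that the potential depends on the DN map with a logarithmic modulus of continuity \cite{RS20}. They also showed, by the method of Mandache \cite{Man01}, that this behavior cannot be improved \cite{RS18}. Better estimates are available when the unknown lies in a finite dimensional space \cite{RSi19}. In this article we show that, for nonlocal wave equations, this instability disappears once the equation is nonlinear.

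\subsection{The mathematical model and main results}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded Lipschitz domain, let $s>0$ be a non-integer and let $T>0$. We write $B_T=B\times(0,T)$ for $B\subset\R^n$ and consider the \emph{nonlocal wave equation}
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t^2u+(-\Delta)^su+f(x,u)=0&\text{in }\Omega_T,\\
u=\varphi&\text{in }(\Omega_e)_T,\\
u(0)=\partial_tu(0)=0&\text{in }\R^n,
\end{cases}
\end{equation}
with DN map $\Lambda_f\varphi=(-\Delta)^su|_{(\Omega_e)_T}$. The earlier results closest to ours are the following.
\begin{enumerate}[(a)]
\item \emph{Linear perturbations.} For $f=q(x)u$ and $0<s<1$, Kow, Lin and Wang \cite{KLW22} proved uniqueness, a logarithmic stability estimate and an exponential instability result.
\item \emph{Semilinear perturbations.} Lin, Tyni and Zimmermann proved uniqueness for homogeneous nonlinearities in \cite{LTZ24a}. In \cite{LTZ24b}, which is the starting point of this article, they obtained Runge approximation in $L^2(0,T;\Hs)$ and uniqueness for polyhomogeneous nonlinearities. Related uniqueness theorems for third order and for viscous equations appear in \cite{FYZ24,Zim26a,Zim26b}.
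\end{enumerate}
The results in (b) are qualitative, and we are not aware of an earlier stability estimate for a nonlinear nonlocal wave equation. Their proofs pass through Runge approximation for a linear equation, so quantifying them would incur its exponential cost. This leads to the following question.

\begin{question}
Is the Calder\'on problem for \eqref{eq:main} still severely ill-posed when $f$ is nonlinear?
\end{question}

The answer is negative for the following class. We write $f'=\partial_\tau f$.

\begin{assumption}\label{ass}
Fix $r>0$, with $r\le\frac{2s}{n-2s}$ if $2s<n$, and fix $0<\alpha\le\min(1,r)$ and $M\ge1$. The class $\F$ consists of the functions $f\colon\overline\Omega\times\R\to\R$ that are odd and $C^1$ in the second variable and satisfy
\begin{gather}
-M\le f'(x,\tau)\le M(1+|\tau|)^r,\label{eq:F1}\\
|f'(x,\tau)-f'(y,\sigma)|\le M(1+|\tau|+|\sigma|)^r(|x-y|+|\tau-\sigma|)^\alpha\label{eq:F2}
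\end{gather}
for all $x,y\in\overline\Omega$ and $\tau,\sigma\in\R$.
\end{assumption}

The restriction on $r$ is the one used in \cite{LTZ24a,LTZ24b}. For suitable $\alpha$ and $M$, the class contains a H\"older potential plus any finite sum of terms $a_i(x)|\tau|^{r_i}\tau$ with $0<r_i\le r$ and H\"older coefficients $a_i\ge0$. It also contains sine-Gordon and saturable nonlinearities. We split each $f\in\F$ into its linear and nonlinear parts,
\[
f(x,\tau)=q(x)\tau+g(x,\tau),\qquad q=f'(\cdot,0).
\]

Next we describe the measurements. Fix a nonempty open set $W\Subset\Omega_e$, an integer $k\ge0$, and a probability measure $\nu$ with compact support in $\Omega_e$. The measure $\nu$ models one detector and may be a Dirac mass. Set
\begin{equation}\label{eq:norm}
\|\Lambda_{f_1}-\Lambda_{f_2}\|_*=\sup_{\varphi,\vartheta}
\frac{\big|\int_0^T\!\int(\Lambda_{f_1}\varphi-\Lambda_{f_2}\varphi)(y,t)\,\vartheta(t)\,d\nu(y)\,dt\big|}{\|\varphi\|_{C^k}\|\vartheta\|_{C^k}},
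\end{equation}
where the supremum is over nonzero $\varphi\in C_c^\infty(W_T)$ and $\vartheta\in C_c^\infty((0,T))$. Any of the usual Sobolev operator norms of a partial DN map dominates \eqref{eq:norm}, if $\nu$ is chosen smooth and $k$ large.

We call an open set $\Omega'\subset\Omega$ \emph{admissible} if $\Omega'\Subset\Omega$, or if $\Omega'=\Omega$ and $\partial\Omega$ is real analytic.

\begin{theorem}[H\"older stability]\label{thm:main}
Let $\Omega'$ be admissible. There are $C,\theta>0$, depending only on $\Omega,\Omega',W,\nu,s,T,k,r,\alpha$ and $M$, with the following property. If $f_j=q_j\tau+g_j\in\F$ for $j=1,2$, then
\begin{align}
|g_1(x,\tau)-g_2(x,\tau)|&\le C\|\Lambda_{f_1}-\Lambda_{f_2}\|_*^\theta,\label{eq:stab1}\\
|g_1(x,\tau)|\,|q_1(x)-q_2(x)|&\le C\|\Lambda_{f_1}-\Lambda_{f_2}\|_*^\theta\label{eq:stab2}
\end{align}
for all $x\in\Omega'$ and $|\tau|\le M$.
\end{theorem}

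Any bounded range of $\tau$ is covered by increasing $M$. Thus the nonlinear part is always H\"older stable, and the potential is H\"older stable wherever the equation is nonlinear. Neither part has to be known in advance. For polyhomogeneous nonlinearities this gives the following result.

\begin{corollary}[Stable recovery of expansion coefficients]\label{cor}
Let $\Omega'$ be admissible and let $0<r_1<\dots<r_I=r$. Suppose that
\[
f_j(x,\tau)=q_j(x)\tau+\sum_{i=1}^Ia_{j,i}(x)|\tau|^{r_i}\tau,\qquad j=1,2,
\]
where all coefficients have $C^\alpha(\overline\Omega)$ norm at most $M$, and $a_{j,I}\ge1/M$. Then
\[
\|q_1-q_2\|_{L^\infty(\Omega')}+\sum_{i=1}^I\|a_{1,i}-a_{2,i}\|_{L^\infty(\Omega')}\le C\|\Lambda_{f_1}-\Lambda_{f_2}\|_*^\theta,
\]
with $C,\theta>0$ independent of the coefficients.
\end{corollary}

The factor $|g_1|$ in \eqref{eq:stab2} cannot be removed. The instability result of \cite{KLW22} is stated in a different norm, so we prove this directly for \eqref{eq:norm}. We write $\Lambda_q$ for the DN map of $f=q\tau$.

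\begin{theorem}[Failure of H\"older stability for linear equations]\label{thm:linear}
Let $0<s<1$, let $j\ge1$ be an integer and let $0\ne\zeta\in C_c^\infty(\Omega)$. The potentials $q_\lambda^\pm=\pm\lambda^{-j}\zeta(x)\cos(\lambda x_1)$, $\lambda\ge1$, are bounded in $C^j(\overline\Omega)$. As $\lambda\to\infty$ they satisfy
\[
\|q_\lambda^+-q_\lambda^-\|_{L^\infty(\Omega)}\ge c\lambda^{-j},\qquad
\|\Lambda_{q_\lambda^+}-\Lambda_{q_\lambda^-}\|_*=O(\lambda^{-N})\quad\text{for every }N.
\]
\end{theorem}

By Corollary~\ref{cor}, adding the term $|u|^ru$ to the equation makes the DN maps of these same two potentials differ by at least a fixed power of $\lambda^{-1}$.

\begin{remark}
The proof of Theorem~\ref{thm:main} uses inputs of large amplitude and high time frequency. When the distance \eqref{eq:norm} is $\eps$, their $C^k$ norms are at most $\eps^{-1}$. The resulting exponent $\theta$ is small and we do not optimize it. We do not know whether oddness can be dropped, or whether the estimates hold up to a boundary that is not analytic.
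\end{remark}

The proof has three steps. First, exterior data produce \emph{analytic} interior sources at polynomial cost (Section~\ref{sec:runge}). A similar gain for extendable solutions of local elliptic equations was found in \cite{RS19}, and our use of the Kelvin transform goes back to Riesz \cite{Rie38}.

Second, we use these sources to make the solution oscillate rapidly in time with a prescribed spatial profile. A small perturbation of this solution then feels an averaged potential, which we can steer (Section~\ref{sec:average}). This is the effect behind Kapitza's pendulum \cite{Kap51}. Rapidly oscillating low-mode forces are also the basis of the control method of Agrachev and Sarychev \cite{AS05}.

Third, we take profiles that vanish at one point and grow very fast away from it. Differences of the corresponding measurements see only a small neighborhood of that point (Section~\ref{sec:stability}). The weights obtained in this way play the role of the localized potentials of \cite{HL19}, but have polynomial cost. Gaining resolution from a zero of a strong field is the principle of STED microscopy \cite{HW94} and of magnetic particle imaging \cite{GW05}.

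\subsection{Comparison to inverse problems for local wave equations}

Since the work of Kurylev, Lassas and Uhlmann \cite{KLU18}, nonlinearity has been a standard tool for proving uniqueness for local wave equations. H\"older stability for a semilinear local wave equation was proved in \cite{LLPT22}, and power nonlinearities improve the high frequency stability of a linearized Schr\"odinger problem \cite{LSX22}. These works expand about a linear equation. S\'a Barreto and Stefanov \cite{SBS24} instead use oscillating waves that are not small, and odd nonlinearities play a special role there as well.

For local wave equations, stable information travels along rays that join the unknown region to the sources and detectors. Where rays miss the observation set, unique continuation is in general only logarithmically stable \cite{LL19}. Theorem~\ref{thm:main} involves no rays. The nonlocal term lets the exterior data act on all of $\Omega$ at once, and the nonlinearity supplies the spatial resolution. This is why no condition on $W$, $\nu$ or $T$ is needed.

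\subsection{Organization of the paper}

Section~\ref{sec:pre} treats the forward problem and proves resolvent estimates that are uniform for large potentials. Section~\ref{sec:runge} contains the Runge approximation with polynomial cost, and Section~\ref{sec:average} the averaging argument. Theorem~\ref{thm:main} and Corollary~\ref{cor} are proved in Section~\ref{sec:stability}, and Theorem~\ref{thm:linear} in Section~\ref{sec:linear}.

\section{Preliminaries}\label{sec:pre}

We denote the norm and inner product of $L^2(\Omega)$ by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and we use $\|\cdot\|$ also for the operator norm on this space. The space $\Hs$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. As $\Omega$ is Lipschitz, it consists of all elements of $H^s(\R^n)$ supported in $\overline\Omega$. Let $A\ge0$ be the self-adjoint operator on $L^2(\Omega)$ given by the form $\|(-\Delta)^{s/2}u\|_{L^2(\R^n)}^2$ on $\Hs$. By $C^\alpha$ we mean $C^{0,\alpha}$. We fix an integer $l>2s+n+1$.

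Constants $c,C>0$ and exponents $N,N_0,N_1,\dots$ depend only on the fixed data listed in Theorem~\ref{thm:main}, unless we indicate otherwise. Their meaning is local to each proof.

\subsection{The forward problem}

For $\phi\in L^2(\R^n)$ and $x\notin\supp\phi$ one has
\begin{equation}\label{eq:kernel}
(-\Delta)^s\phi(x)=c_{n,s}\int|x-y|^{-n-2s}\phi(y)\,dy,
\end{equation}
where $c_{n,s}\ne0$ because $s\notin\N$. For $\varphi\in C_c^\infty(W_T)$, the substitution $u=\varphi+v$ turns \eqref{eq:main} into
\begin{equation}\label{eq:v}
\partial_t^2v+Av+f(\cdot,v)=F,\qquad v(0)=\partial_tv(0)=0,\qquad F=-(-\Delta)^s\varphi|_{\Omega_T}.
\end{equation}
Since $\Hs\subset L^{2(r+1)}(\Omega)$, the map $v\mapsto f(\cdot,v)$ is Lipschitz from bounded subsets of $\Hs$ to $L^2(\Omega)$. By \eqref{eq:F1} we have $\int_0^\tau f(x,\sigma)\,d\sigma\ge-M\tau^2/2$. The contraction principle, the energy identity and Gronwall's inequality therefore give a unique solution
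\[
v\in C([0,T];\Hs)\cap C^1([0,T];L^2(\Omega)),\qquad\|v(t)\|_{H^s}\le C\|\varphi\|_{L^\infty};
\]
see \cite[Chapter~6]{CH98} or \cite[Section~3]{LTZ24a} for this standard argument. In particular, \eqref{eq:norm} is finite.

If $v_1,v_2$ correspond to $f_1,f_2$ and the same $\varphi$, then \eqref{eq:kernel} gives
\begin{equation}\label{eq:output}
\int(\Lambda_{f_1}\varphi-\Lambda_{f_2}\varphi)(y,t)\,d\nu(y)=c_{n,s}\langle v_1(t)-v_2(t),K\rangle,
\end{equation}
where $K(x)=\int|x-y|^{-n-2s}\,d\nu(y)$. This function is smooth and positive near $\overline\Omega$. We cut it off away from $\overline\Omega$, so that $K\in C_c^\infty(\R^n)$.

\subsection{Resolvent estimates}

For $h\in L^2(\Omega)$ and $0<t\le1$ set
\[
\mathfrak d(t,h)=\inf\big\{\|h-\phi\|+t\|\phi\|_{H^s}\,;\,\phi\in\Hs\big\}.
\]

\begin{lemma}\label{lem:K}
There is $\kappa>0$ such that, for $a\in C^\alpha(\overline\Omega)$ and $w\in\Hs$,
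\[
\mathfrak d(t,a)\le Ct^\kappa\|a\|_{C^\alpha},\qquad\mathfrak d(t,aw)\le Ct^\kappa\|a\|_{C^\alpha}\|w\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Assume $\|a\|_{C^\alpha}=\|w\|_{H^s}=1$. Extend $a$ to $\R^n$ and mollify it at scale $\rho\le1$. The result $a_\rho$ satisfies $\|a-a_\rho\|_{L^\infty}\le C\rho^\alpha$ and $\|a_\rho\|_{C^l}\le C\rho^{-l}$. Let $\zeta_\rho\in C_c^\infty(\Omega;[0,1])$ equal one at distance greater than $\rho$ from $\partial\Omega$, with $\|\zeta_\rho\|_{C^l}\le C\rho^{-l}$. Then $\|1-\zeta_\rho\|\le C\rho^{1/2}$. The choices $\phi=a_\rho\zeta_\rho$ and $\phi=a_\rho w$ bound both quantities by $C(\rho^\alpha+\rho^{1/2}+t\rho^{-2l})$. Take $\rho=t^{1/(4l)}$.
\end{proof}

For $E\ge6M$ and a real potential $V\in L^\infty(\Omega)$ with $V\ge-3M$, we write
\[
R_V=(A+V+E)^{-1}.
\]
It is essential that the constants in the next lemma do not depend on $\sup V$. We decrease $\kappa$ so that Lemmas~\ref{lem:K} and~\ref{lem:R} hold with the same $\kappa\in(0,1/2]$.

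\begin{lemma}\label{lem:R}
Let $E\ge6M$ and let $V,V'\ge-3M$ be bounded.
\begin{enumerate}[(i)]
\item\label{R1} One has $\|R_V\|\le2/E$ and
\[
\|R_Vh\|_{H^s}+\|(V+E)^{1/2}R_Vh\|\le CE^{-1/2}\|h\|.
\]
\item\label{R2} For $\zeta\in C^l(\R^n)$,
\[
E\|\zeta R_V-R_{V'}\zeta\|\le CE^{-\kappa}\|\zeta\|_{C^l}+C\bigg\|\frac{\zeta\,(V-V')}{(V+E)^{1/2}(V'+E)^{1/2}}\bigg\|_{L^\infty(\Omega)}.
\]
\item\label{R3} If $\phi\in\Hs$ and $|V|\le E^{1/2}$ on $\supp\phi$, then $\|ER_V\phi-\phi\|\le CE^{-1/2}\|\phi\|_{H^s}$. If $|V|\le E^{1/2}$ on $\Omega$, then $\|ER_Va-a\|\le CE^{-\kappa}\|a\|_{C^\alpha}$ for $a\in C^\alpha(\overline\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{R1} follows by testing the equation with $R_Vh$, since $V+E\ge E/2$. By duality, $R_V$ also maps $(\Hs)^*$ to $L^2(\Omega)$ with norm at most $CE^{-1/2}$.

For \ref{R2} we may assume that $\zeta$ is supported in a fixed ball. We use the identity
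\[
\zeta R_V-R_{V'}\zeta=R_{V'}\big([A,\zeta]+\zeta(V'-V)\big)R_V.
\]
The term containing $V'-V$ is estimated by \ref{R1}. Put $s'=\max(0,s-1)$. Then
\[
\big||\xi|^{2s}-|\eta|^{2s}\big|\le C(1+|\xi-\eta|)^{2s}(1+|\xi|)^s(1+|\eta|)^{s'}.
\]
Since $|\hat\zeta(\xi)|\le C\|\zeta\|_{C^l}(1+|\xi|)^{-l}$, Young's inequality shows that $[(-\Delta)^s,\zeta]$ maps $H^{s'}$ to $H^{-s}$ with norm at most $C\|\zeta\|_{C^l}$. Interpolation in \ref{R1} gives $\|R_Vh\|_{H^{s'}}\le CE^{-1+s'/(2s)}\|h\|$. Hence the commutator term has norm at most $C\|\zeta\|_{C^l}E^{-3/2+s'/(2s)}$, which suffices because $s'<s$.

The first claim in \ref{R3} follows from $ER_V\phi-\phi=-R_V(A+V)\phi$. It implies $\|ER_Va-a\|\le C\mathfrak d(E^{-1/2},a)$, so the second follows from Lemma~\ref{lem:K}.
\end{proof}

\section{Runge approximation with polynomial cost}\label{sec:runge}

We use two classical facts about polynomials.
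\begin{enumerate}[(P1)]
\item\label{P1} On polynomials of degree at most $J$, where $J\ge1$, the $L^2$, $L^\infty$ and $C^k$ norms on fixed balls and the sum of the absolute values of the coefficients are comparable up to factors $C^J$.
\item\label{P2} Let $X\subset\R^n$ be compact and let $\mathcal V\subset\mathbb C^n$ be a neighborhood of $X$. There are $c,C>0$ such that every holomorphic function $H$ on $\mathcal V$ with $|H|\le1$ is within $Ce^{-cJ}$ of a polynomial of degree at most $J$, uniformly on $X$.
\end{enumerate}
Fact \ref{P2} is the Bernstein--Walsh theorem in several variables \cite{Sic62}. It applies because compact subsets of $\R^n$ are polynomially convex.

\begin{proposition}[Approximation of analytic sources]\label{prop:runge}
Let $\mathcal U\subset\mathbb C^n$ be an open neighborhood of $\overline\Omega$. There are $C,N$, depending also on $\mathcal U$, with the following property. Let $h$ be holomorphic on $\mathcal U$ and real on $\Omega$, with $|h|\le1$, and let $0<\eta\le1$. Then there is a real $\phi\in C_c^\infty(W)$ such that
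\[
\|(-\Delta)^s\phi-h\|_{L^\infty(\Omega)}\le\eta,\qquad\|\phi\|_{C^k}\le C\eta^{-N}.
\]
\end{proposition}

\begin{proof}
We may assume $0\in W$. Put $\beta=n/2+s$ and $x^*=x/|x|^2$. Let $S$ be the unit sphere with its normalized measure.

\emph{Step 1. Polynomial approximation.} Write $h(x)=|x|^{-2\beta}H(x^*)$. The function $H$ extends holomorphically, with a uniform bound, to a fixed complex neighborhood of $X=\{x^*\,;\,x\in\overline\Omega\}$. By \ref{P2} there is a real polynomial $P$ of degree at most $J$ with $|H-P|\le Ce^{-cJ}$ on $X$. Since $X$ contains a ball, \ref{P1} shows that the homogeneous parts of $P$ satisfy $\|P_j\|_{L^2(S)}\le C^J$.

\emph{Step 2. Expansion of the kernel.} For $x\in\overline\Omega$ and small $y$, the generating function of the Gegenbauer polynomials $C_j^{(\beta)}$ gives
\[
|x-y|^{-2\beta}=|x|^{-2\beta}\sum_{j\ge0}B_j(x^*,y),\qquad B_j(z,y)=(|z||y|)^jC_j^{(\beta)}\Big(\frac{z\cdot y}{|z||y|}\Big).
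\]
Here $B_j$ is a homogeneous polynomial of degree $j$ in each variable, and $|B_j|\le(2\beta|z||y|)^j$. Define $T_jQ(z)=\int_SB_j(z,y)Q(y)\,dy$ on homogeneous polynomials of degree $j$.

Let $n\ge2$. The connection formula \cite[(18.18.16)]{DLMF}, understood as a limit when $n=2$, states that
\[
C_j^{(\beta)}(z\cdot y)=\sum_{0\le i\le j/2}\frac{(s+1)_i}{i!}\,\frac{(n/2+s)_{j-i}}{(n/2)_{j-i}}\,Z_{j-2i}(z,y),\qquad z,y\in S.
\]
Here $(\cdot)_i$ is the rising factorial and $Z_i$ is the reproducing kernel of the spherical harmonics of degree $i$. All coefficients are at least one, so $\|T_j^{-1}\|_{L^2(S)\to L^2(S)}\le1$. For $n=1$ the same holds because $B_j(z,y)=(2\beta)_j(zy)^j/j!$.

\emph{Step 3. Matching moments.} Let $J'\ge J$. For polynomials $Q=\sum Q_j$ of degree at most $J'$ set
\[
\mathcal LQ=\sum_{j\le J}\int_SQ_j\,T_j^{-1}P_j\,dy.
\]
Then $\mathcal L\big(\sum_{j\le J'}B_j(z,\cdot)\big)=P(z)$.

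Fix a smooth probability density $\phi_0$ with compact support in the unit ball, and let $0<\rho<1$. By \ref{P1},
\[
|\mathcal LQ|\le(C/\rho)^JC^{J'}\|Q(\rho\,\cdot)\|_{L^2(\phi_0\,dy)},
\]
with $C$ independent of $\rho$. Thus $\mathcal LQ=\int Q(\rho y)Z(y)\phi_0(y)\,dy$ for a polynomial $Z$ of degree at most $J'$ with $\|Z\|_{L^2(\phi_0\,dy)}\le(C/\rho)^JC^{J'}$.

Put $\phi(y)=c_{n,s}^{-1}\rho^{-n}(Z\phi_0)(y/\rho)$. For small $\rho$ we have $\phi\in C_c^\infty(W)$, and \eqref{eq:kernel} and Step~2 give
\[
\big|(-\Delta)^s\phi(x)-|x|^{-2\beta}P(x^*)\big|\le(C/\rho)^J(C\rho)^{J'},\qquad x\in\Omega.
\]
Fix $\rho$ with $C\rho\le1/2$. Then take $J'$ to be a fixed multiple of $J$, so large that the right-hand side is at most $e^{-J}$. We obtain $|(-\Delta)^s\phi-h|\le Ce^{-cJ}$ in $\Omega$ and, by \ref{P1}, $\|\phi\|_{C^k}\le C^J$. Choosing $J$ comparable to $1+\log(1/\eta)$ finishes the proof.
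\end{proof}

The profiles used below must also vanish to high order on $\partial\Omega$. The next lemma provides suitable cutoffs.

\begin{lemma}[Cutoffs]\label{lem:cut}
Let $\Omega'$ be admissible. There are an admissible set $\Omega''$ and a family $\X=\{\chi_\eta\,;\,0<\eta\le1\}$ of nonnegative functions with the following properties.
\begin{enumerate}[(i)]
\item\label{C1} The family is bounded in $C^l(\R^n)$, and its members vanish outside $\Omega''$.
\item\label{C2} For small $t>0$, each point of $\Omega'$ is within distance $t$ of a point $x\in\Omega'$ such that $\chi(x)\ge ct^{l+1}$ for all $\chi\in\X$.
\item\label{C3} For every monomial $Q$ and every $\eta$ there is $\phi\in C_c^\infty(W)$ with
\[
\|(-\Delta)^s\phi-\chi_\eta Q\|_{L^\infty(\Omega)}\le C_Q\eta,\qquad\|\phi\|_{C^k}\le C_Q\eta^{-N}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\Omega'\Subset\Omega$, and choose $\Omega'\Subset\Omega''\Subset\Omega$. Take $\zeta_0,\zeta_1\in C_c^\infty(\Omega'';[0,1])$ with $\zeta_0=1$ near $\overline{\Omega'}$ and $\zeta_1=1$ near $\supp\zeta_0$. For $a\ge1$ let
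\[
h=\zeta_0*(a/\pi)^{n/2}e^{-a|\cdot|^2}.
\]
This function is entire, with $|h(x+\mathrm iy)|\le e^{a|y|^2}$. Uniformly in $a$, it is bounded in $C^l(\R^n)$ and bounded below on $\Omega'$ by a positive constant. Moreover $|h-\zeta_1h|\le Ce^{-ca}$ on $\R^n$.

Take $a=1+c^{-1}\log(1/\eta)$ and $\chi_\eta=\zeta_1h$. Then \ref{C1} and \ref{C2} hold. For \ref{C3}, apply Proposition~\ref{prop:runge}, with accuracy $e^{-a}\eta$, to a constant multiple of $e^{-a}hQ$.

Now suppose that $\Omega'=\Omega$ and $\partial\Omega$ is analytic. Let $-\Delta\varrho=1$ in $\Omega$ and $\varrho=0$ on $\partial\Omega$. The function $\varrho$ extends analytically to a neighborhood of $\overline\Omega$ \cite{MN57}. By Hopf's lemma it is comparable in $\Omega$ to the distance from $\partial\Omega$. Take $\Omega''=\Omega$ and $\chi_\eta=\varrho^{l+1}1_\Omega$ for all $\eta$, and apply Proposition~\ref{prop:runge} to $\varrho^{l+1}Q$.
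\end{proof}

\section{Rapidly oscillating solutions and averaged potentials}\label{sec:average}

In this section we show that the nonlinear DN map controls, at polynomial cost, the data of a large family of linear problems. We fix an admissible set $\Omega'$ and the corresponding family $\X$.

\subsection{Averaged potentials}

Fix an integer $m\ge2r+1$. For $f=q\tau+g\in\F$ and $Y\ge0$ define
\[
G_f(x,Y)=(m+1)\int_0^1f'(x,\lambda Y)(1-\lambda)^m\,d\lambda,\qquad P_f(x,Y)=G_f(x,Y)-q(x).
\]
Note that $G_f(x,0)=q(x)$.

\begin{lemma}\label{lem:G}
Uniformly in $f\in\F$ and $x,y\in\overline\Omega$, the function $G=G_f$ has the following properties.
\begin{enumerate}[(i)]
\item\label{G1} One has $-M\le G(x,Y)\le M(1+Y)^r$ and
\[
|G(x,Y)-G(y,Y')|\le M(1+Y+Y')^r(|x-y|+|Y-Y'|)^\alpha.
\]
\item\label{G2} For $Y>0$ one has $|\partial_Y^mG|\le CY^{-m}(1+Y)^r$. Moreover $Y(G+M)$ is nondecreasing in $Y$.
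\item\label{G3} For $Y>0$ one has $|Y\partial_YG|\le C(1+Y)^{1/2}(G+M+1)$.
\item\label{G4} One has
\[
\sup_{|\tau|\le M}|g(x,\tau)|\le C\sup_{0\le Y\le M}|P_f(x,Y)|^{1/(m+1)}.
\]
The same holds with $g_1-g_2$ and $P_{f_1}-P_{f_2}$ in place of $g$ and $P_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{G1} is immediate from Assumption~\ref{ass}. With $h=f'(x,\cdot)+M\ge0$ we have
\[
G+M=(m+1)Y^{-m-1}\int_0^Y(Y-\tau)^mh(\tau)\,d\tau,
\]
which gives \ref{G2}. Differentiating once, we also get
\[
|Y\partial_YG|\le C\int_0^1h(\lambda Y)(1-\lambda)^{m-1}\,d\lambda.
\]
The region $1-\lambda\ge(1+Y)^{-1/2}$ contributes at most $C(1+Y)^{1/2}(G+M)$. The rest contributes at most $C(1+Y)^{r-m/2}\le C$. This proves \ref{G3}.

Finally, $\partial_Y^m(Y^{m+1}P_f)=(m+1)!\,g$, and $g$ is odd and uniformly Lipschitz on $[-M,M]$. So \ref{G4} is the Landau--Kolmogorov interpolation inequality on $[0,M]$.
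\end{proof}

\begin{definition}
A \emph{pump} is a finite formal convex combination $\mu=\sum_iz_i[Q_i]$ of nonnegative polynomials on $\R^n$. Its degree is the largest degree of the $Q_i$. It has \emph{size at most $L$} if it has at most $L$ terms and all coefficients of the $Q_i$ are bounded in absolute value by $L$. Given $\chi\in\X$ and $f\in\F$, we set
\begin{align*}
V_{f,\mu}(x)&=\sum_iz_i\,G_f(x,\chi(x)Q_i(x)),\\
\D_f(\mu,E)&=\big\langle(A+V_{f,\mu}+E)^{-1}\chi,K\big\rangle.
\end{align*}
\end{definition}

\subsection{Reduction to linear problems}

\begin{proposition}\label{prop:reduce}
For every $d\in\N$ there are $N$ and $L_0$ with the following property. For each $L\ge L_0$ there is $\chi\in\X$ such that, if $f_1,f_2\in\F$ and $\|\Lambda_{f_1}-\Lambda_{f_2}\|_*\le L^{-N}$, then
\[
|\D_{f_1}(\mu,E)-\D_{f_2}(\mu,E)|\le L^{-1}
\]
for all pumps $\mu$ of degree at most $d$ and size at most $L$, and all $(\log L)^4\le E\le L$.
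\end{proposition}

\begin{proof}
Constants and exponents may depend on $d$, and $L$ is large. All bounds are uniform in $f\in\F$, $\chi\in\X$, $\mu$ and $E$. In particular, $\chi$ can be chosen last.

\emph{Step 1. A periodic profile.} Round $\lambda$, in the integral defining $G_f$, to one of $J$ equally spaced values. Up to an error $L^CJ^{-\alpha}$, this replaces $V_{f,\mu}$ by a convex combination $\sum_iz_i'f'(\cdot,\chi Q_i')$ with at most $LJ$ terms.

Divide $(0,1/2)$ into intervals of lengths $z_i'/2$, and put $Q(\sigma)=Q_i'$ on the $i$th interval. Extend this function by $Q(\sigma+1/2)=-Q(\sigma)$, set it to zero within distance $2J^{-2}$ of $\frac12\mathbb Z$, and mollify it at scale $J^{-2}$. The last two operations change $Q$ on a set of measure at most $CL/J$ in each period.

Take for $J$ a large power of $L$, and recall that $f'$ is even. We obtain a smooth $1$-periodic curve $Q(\sigma)$ of polynomials of degree at most $d$, independent of $f$ and $\chi$. It vanishes near the integers and its coefficients have $C^{k+2}$ norms at most $L^C$. With $p(\sigma)=\chi Q(\sigma)$ we have
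\begin{equation}\label{eq:Vbar}
p(\sigma+\tfrac12)=-p(\sigma),\qquad\overline V:=\int_0^1f'(\cdot,p(\sigma))\,d\sigma,\qquad\|\overline V-V_{f,\mu}\|_{L^\infty}\le L^{-2}.
\end{equation}
Since $l>2s+n+1$, the function $p(\sigma)$ lies in the domain of $A$. The functions $Ap$, $f(\cdot,p)$, $f'(\cdot,p)$ and $\overline V$ have $C^\alpha(\overline\Omega)$ norms at most $L^C$.

\emph{Step 2. The exterior datum.} Let $\gamma=\sqrt E$. Fix $\psi_0\in C_c^\infty((2,3))$ with $\int e^{-t}\psi_0(t)\,dt=1$, and put $\psi(t)=\gamma\psi_0(\gamma t)$. Let $0<\rho\le1$ and $\omega\ge L$ be parameters with $\omega T\in\N$. The desired source is
\[
F_0(t)=\partial_t^2\big(p(\omega t)\big)+\rho\psi(t)\chi.
\]
It is $\chi$ times a polynomial in $x$ of degree at most $d$, whose coefficients lie in $C_c^\infty((0,T))$ and have $C^k$ norms at most $\omega^C$. We take $\chi=\chi_\eta$, with $\eta$ a sufficiently high fixed power of $\omega^{-1}$. Lemma~\ref{lem:cut}\,\ref{C3} then gives $\varphi\in C_c^\infty(W_T)$, independent of $f$, such that the source $F$ in \eqref{eq:v} satisfies
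\begin{equation}\label{eq:phi}
\sup_t\|F(t)-F_0(t)\|\le\omega^{-1},\qquad\|\varphi\|_{C^k}\le\omega^C.
\end{equation}

\emph{Step 3. Averaging.} Write the solution of \eqref{eq:v} as $v(t)=p(\omega t)+w(t)$. Then $w$ has zero initial data and
\begin{equation}\label{eq:w}
\partial_t^2w+(A+\overline V)w=\rho\psi\chi+(F-F_0)-B(\omega t,t)-\mathcal N(t),
\end{equation}
where
\begin{align*}
B(\sigma,t)&=Ap(\sigma)+f(\cdot,p(\sigma))+\big(f'(\cdot,p(\sigma))-\overline V\big)w(t),\\
\mathcal N&=f(\cdot,p+w)-f(\cdot,p)-f'(\cdot,p)w.
\end{align*}
Because $f$ is odd, \eqref{eq:Vbar} gives
\begin{equation}\label{eq:mean}
\int_0^1B(\sigma,t)\,d\sigma=0.
\end{equation}

For $h\in L^2(\Omega)$, let $S(t)h\in\mathcal H:=\Hs\times L^2(\Omega)$ be the Cauchy data at time $t$ of the solution of $(\partial_t^2+A+\overline V)z=0$ with initial data $(0,h)$. Since $-M\le\overline V\le L^C$, the spectral theorem gives $\|S(t)h\|_{\mathcal H}\le C\|h\|$ for $0\le t\le T$. It also gives $\|\partial_tS(t)\phi\|_{\mathcal H}\le L^C\|\phi\|_{H^s}$ for $\phi\in\Hs$. Hence
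\begin{equation}\label{eq:S}
\|S(t)h-S(t')h\|_{\mathcal H}\le L^C\mathfrak d(\omega^{-1},h)\qquad\text{if }|t-t'|\le\omega^{-1}.
\end{equation}

Put $\mathbf w=(w,\partial_tw)$ and suppose that $\|\mathbf w\|_{\mathcal H}\le X\le1$ on an interval $[0,t]$. Consider a full period $[t_i,t_i+\omega^{-1}]\subset[0,t]$, where $t_i=i/\omega$. For $t'$ in this period we have $\|w(t')-w(t_i)\|\le\omega^{-1}$. Together with \eqref{eq:S} and Lemma~\ref{lem:K}, this yields
\[
\|S(t-t')B(\omega t',t')-S(t-t_i)B(\omega t',t_i)\|_{\mathcal H}\le L^C\omega^{-\kappa}.
\]
By \eqref{eq:mean}, the second term in this difference has integral zero over the period. The last, incomplete period contributes at most $L^C\omega^{-1}$. Therefore
\[
\bigg\|\int_0^tS(t-t')B(\omega t',t')\,dt'\bigg\|_{\mathcal H}\le L^C\omega^{-\kappa}.
\]
Next, using \eqref{eq:F2} where $|w|\le1$ and \eqref{eq:F1} where $|w|>1$, we find
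\[
|\mathcal N|\le L^C\big(|w|^{1+\alpha}+|w|^{1+r}\big).
\]
Sobolev's inequality and $\alpha\le r$ give $\|\mathcal N\|\le L^CX^{1+\alpha}$.

Let $z$ solve $(\partial_t^2+A+\overline V)z=\psi\chi$ with zero initial data, and put $\mathbf z=(z,\partial_tz)$. Duhamel's formula for \eqref{eq:w} now shows that on $[0,t]$
\[
\|\mathbf w-\rho\mathbf z\|_{\mathcal H}\le L^{N_0}\big(\omega^{-\kappa}+X^{1+\alpha}\big),\qquad\|\mathbf z\|_{\mathcal H}\le L^{N_0},
\]
where $N_0\ge1$ does not depend on $\rho$ or $\omega$.

Set $X=2\rho L^{N_0}$. Choose $\rho=L^{-N_1}$ so small that $X\le1$ and $L^{N_0}X^{1+\alpha}\le\rho L^{-2}$. Then choose $\omega$ comparable to $L^{N_2}$, so large that $L^{N_0}\omega^{-\kappa}\le\rho L^{-2}$. The assumed bound $\|\mathbf w\|_{\mathcal H}\le X$ then improves strictly, so by continuity it holds on all of $[0,T]$. Consequently
\begin{equation}\label{eq:close}
\sup_{0\le t\le T}\|w(t)-\rho z(t)\|\le2\rho L^{-2}.
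\end{equation}

\emph{Step 4. The Laplace transform.} The function $z$ is defined for all $t\ge0$, vanishes for $t\le2/\gamma$, and satisfies $\|z(t)\|\le Ce^{(M+1)t}$. By the normalization of $\psi_0$,
\[
\int_0^\infty e^{-\gamma t}z(t)\,dt=(A+\overline V+E)^{-1}\chi.
\]
Choose $\vartheta\in C_c^\infty((0,T))$ with $0\le\vartheta\le e^{-\gamma t}$, with $\vartheta=e^{-\gamma t}$ on $[2/\gamma,T/2]$, and with $\|\vartheta\|_{C^k}\le L^C$. Since $\gamma\ge(\log L)^2$, the last identity and \eqref{eq:Vbar} give
\[
\D_f(\mu,E)=\int_0^T\vartheta(t)\langle z(t),K\rangle\,dt+O(L^{-2}).
\]
Apply this to $f_1$ and $f_2$. The profile $p$ is the same for both, so $v_1-v_2=w_1-w_2$. From \eqref{eq:output}, \eqref{eq:phi} and \eqref{eq:close} we conclude that
\[
|\D_{f_1}(\mu,E)-\D_{f_2}(\mu,E)|\le CL^{-2}+\rho^{-1}\omega^CL^C\|\Lambda_{f_1}-\Lambda_{f_2}\|_*.
\]
As $\rho^{-1}$ and $\omega$ are bounded by fixed powers of $L$, the proposition follows.
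\end{proof}

\section{Stability of the inverse problem for nonlinear equations}\label{sec:stability}

\subsection{Localization at a point}

The first variation of $\D_f$ with respect to the potential $V$ is integration against $-(R_V\chi)(R_VK)$. We now show that a combination of at most three such products concentrates at any point where $f$ is not linear.

\begin{proposition}[Localization]\label{prop:local}
There are $d,N\in\N$ and $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, $\chi\in\X$, $f\in\F$, $x_0\in\Omega$ and $0\le Y_0\le1/\delta$ satisfy
\[
\chi(x_0)\ge\delta,\qquad|P_f(x_0,Y_0)|\ge\delta.
\]
Then there are $E\in[\delta^{-1},\delta^{-N}]$, pumps $\mu_1,\mu_2,\mu_3$ of degree at most $d$ and size at most $\delta^{-N}$, and real numbers $b_i$ with $|b_i|\le\delta^{-N}$, such that the weights
\[
\Theta_{\tilde f,a}=\sum_{i=1}^3b_i\,\big(R_{V_{\tilde f,\mu_i}+a}\,\chi\big)\big(R_{V_{\tilde f,\mu_i}}K\big)
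\]
satisfy
\begin{gather}
\int_\Omega|x-x_0|^\alpha|\Theta_{\tilde f,a}|\,dx\le\delta\bigg(1+\Big|\int_\Omega\Theta_{\tilde f,a}\,dx\Big|\bigg),\label{eq:loc1}\\
\int_\Omega\Theta_{f,a}\,dx\ge1\label{eq:loc2}
\end{gather}
for every $\tilde f\in\F$ and every real $a\in L^\infty(\Omega)$ with $|a|\le2M$.
\end{proposition}

The proof rests on a dichotomy. Either $G_f$ becomes large for large $Y$, and then a steep profile creates a high barrier around $x_0$. Or $G_f$ is far from every polynomial in $Y$ of degree less than $m$, and then a finite difference of order $m$ is already localized.

\begin{proof}
Exponents and degrees are chosen independently of $\delta,\chi,f,x_0,Y_0$, and $\delta_0$ is chosen last.

\emph{Step 1. Choice of scales.} Let $\rho=\delta^{N_1}$, with $N_1$ so large that $\rho^{\alpha/2}\le\delta^{r+2}$. Put $\ell=\rho^{1+\alpha/(2n)}$. By Lemmas~\ref{lem:cut}\,\ref{C1} and~\ref{lem:G}\,\ref{G1},
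\begin{equation}\label{eq:ball}
\tfrac12\chi(x_0)\le\chi\le2\chi(x_0),\quad|P_f(\cdot,Y_0)|\ge\delta/2\qquad\text{on }B(x_0,3\rho)\subset\Omega.
\end{equation}
Let $E_0=\delta^{-N_2}$, with $N_2\ge3$ so large that
\begin{equation}\label{eq:e}
\eta:=\ell^{-l}E_0^{-\kappa}\le\delta^2\ell^{n+1}.
\end{equation}
Put $t=2E_0^3/\delta$ and
\[
Q(x)=(|x-x_0|/\ell)^{d_1},
\]
where $d_1$ is even and $(\rho/\ell)^{d_1}\ge t^2E_0^2$. Such a $d_1$ can be chosen independently of $\delta$, since $\rho/\ell$ is a fixed positive power of $1/\delta$. We distinguish two cases, according to whether
\begin{equation}\label{eq:wall}
G_f\big(x,\chi(x)(Q(x)+t)\big)\ge E_0^2\qquad\text{for all }x\in B(x_0,2\rho).
\end{equation}

\emph{Step 2. The case where \eqref{eq:wall} holds.} Take $E=E_0$ and the two pumps $[Q]$ and $[Q+t]$; the third coefficient is zero. For $\tilde f\in\F$ their potentials are
\[
V_0=G_{\tilde f}(\cdot,\chi Q),\qquad V_1=G_{\tilde f}(\cdot,\chi(Q+t)).
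\]
Outside $B(x_0,\rho)$ we have $Q\ge t^2E^2$. Integrating Lemma~\ref{lem:G}\,\ref{G3} in $\log Y$, we obtain there
\begin{equation}\label{eq:ratio}
\bigg|\log\frac{V_1+M+1}{V_0+M+1}\bigg|\le CQ^{1/2}\log\Big(1+\frac tQ\Big)\le\frac CE.
\end{equation}
At points where $\chi=0$ this is trivial.

Let $\zeta\in C_c^\infty(B(x_0,2\rho);[0,1])$ equal one on $B(x_0,\rho)$, with $\|\zeta\|_{C^l}\le C\rho^{-l}$. Set $u_i=ER_{V_i}1$ for $i=0,1$, so that $\|u_i\|\le C$. Note that $E\|R_{V_i+a}-R_{V_i}\|\le C/E$. Lemma~\ref{lem:R}\,\ref{R2} with $V=V'$ gives, in $L^2(\Omega)$,
\begin{gather*}
ER_{V_i+a}\chi=\chi u_i+O(\eta),\qquad ER_{V_i}K=Ku_i+O(\eta),\\
\zeta u_i=ER_{V_i}\zeta+O(\eta).
\end{gather*}
In particular $\|\zeta u_i\|\le C\rho^{n/2}$. The same lemma for the multiplier $1-\zeta$, together with \eqref{eq:ratio}, gives
\[
(1-\zeta)u_0=ER_{V_1}(1-\zeta)+O(\eta)=(1-\zeta)u_1+O(\eta).
\]
Hence, in $L^1(\Omega)$,
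\begin{equation}\label{eq:Theta}
\begin{split}
\Theta'&:=E^2(R_{V_0+a}\chi)(R_{V_0}K)-E^2(R_{V_1+a}\chi)(R_{V_1}K)\\
&\phantom{:}=\chi K\big((\zeta u_0)^2-(\zeta u_1)^2\big)+O(\eta).
\end{split}
\end{equation}
By \eqref{eq:ball} and \eqref{eq:e}, it follows that for every $\tilde f$ and $a$,
\begin{equation}\label{eq:upper}
\int_\Omega|x-x_0|^\alpha|\Theta'|\,dx\le C\chi(x_0)\rho^{n+\alpha}.
\end{equation}

Now let $\tilde f=f$. By \eqref{eq:wall} and Lemma~\ref{lem:R}\,\ref{R1},
\[
\|\zeta u_1\|\le E^{-1}\|(V_1+E)^{1/2}u_1\|\le CE^{-1/2}\le C\eta.
\]
Let $\phi(x)=\phi_0((x-x_0)/\ell)$, where $\phi_0$ is a smooth probability density with compact support in the unit ball. On $\supp\phi$ we have $Q\le1$, so $|V_0|\le C$. Lemma~\ref{lem:R}\,\ref{R3} gives
\[
\langle\zeta u_0,\phi\rangle=\langle1,ER_{V_0}\phi\rangle=\ell^n+O(\eta).
\]
Thus $\|\zeta u_0\|\ge c\ell^{n/2}$, and \eqref{eq:Theta} yields $\int_\Omega\Theta'\,dx\ge c_0\chi(x_0)\ell^n$ for a constant $c_0>0$.

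We set $\Theta_{\tilde f,a}=\Theta'/(c_0\chi(x_0)\ell^n)$. Then \eqref{eq:loc2} holds. By \eqref{eq:upper}, the left-hand side of \eqref{eq:loc1} is at most $C\rho^{n+\alpha}\ell^{-n}=C\rho^{\alpha/2}\le\delta$.

\emph{Step 3. If \eqref{eq:wall} fails, then $G_f$ is far from polynomials.} In this case there are $x_1\in B(x_0,2\rho)$ and $Y_1\in[E_0^3,\delta^{-N_3}]$ with $G_f(x_1,Y_1)<E_0^2$. By the monotonicity in Lemma~\ref{lem:G}\,\ref{G2}, we have $|G_f(x_1,\cdot)|\le CE_0^2$ on $[Y_1/2,Y_1]$.

Suppose that a polynomial $\pi$ of degree less than $m$ were within $\delta/8$ of $G_f(x_1,\cdot)$ on $[0,Y_1]$. Then $|\pi|\le CE_0^2$ on $[Y_1/2,Y_1]$. By scaling and equivalence of norms, $|\pi'|\le CE_0^2/Y_1\le C\delta^3$ on $[0,Y_1]$. This would give $|P_f(x_1,Y_0)|\le\delta/4+C\delta^2$, contrary to \eqref{eq:ball}.

Whitney's theorem \cite{Whi57} states that the uniform distance from a continuous function on an interval to the polynomials of degree less than $m$ is at most $C_m$ times the supremum of the absolute values of its $m$th differences there. Hence there are $Y_2,h\ge0$ with $Y_2+mh\le Y_1$ and
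\begin{equation}\label{eq:diff}
\bigg|\sum_{i=0}^m(-1)^i\binom miG_f(x_1,Y_2+ih)\bigg|\ge c\delta.
\end{equation}

\emph{Step 4. The weight when \eqref{eq:wall} fails.} Put $t_i=(Y_2+ih)/\chi(x_1)$, so that $0\le t_i\le\delta^{-N_4}$. Let $\widetilde Q(x)=(|x-x_1|/\ell)^{d_2}$, with $d_2$ even. For $\tilde f\in\F$ define
\begin{align*}
V&=2^{-m}\sum_{i=0}^m\binom miG_{\tilde f}\big(\cdot,\chi(\widetilde Q+t_i)\big),\\
D&=2^{-m}\sum_{i=0}^m(-1)^i\binom miG_{\tilde f}\big(\cdot,\chi(\widetilde Q+t_i)\big).
\end{align*}
Then $V-D$, $V$ and $V+D$ are the potentials of three pumps that do not depend on $\tilde f$.

On $B(x_1,\ell)$ we have $\widetilde Q\le1$ and $|\nabla\widetilde Q|\le d_2/\ell$. So the $C^\alpha$ norm of $D$ on this ball is at most a constant depending on $d_2$, times a power of $1/\delta$ that does not depend on $d_2$. If $\tilde f=f$, then $|D(x_1)|\ge c\delta$ by \eqref{eq:diff}. Using also \eqref{eq:ball}, we find an exponent $N_5$, independent of $d_2$, such that for small $\delta$
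\begin{equation}\label{eq:Dlow}
\int_{B(x_1,\rho)}D^2\chi K\,dx\ge\delta^{N_5}\qquad\text{if }\tilde f=f.
\end{equation}

Outside $B(x_1,\rho)$ we have $\widetilde Q\ge(\rho/\ell)^{d_2}\ge t_m$ when $d_2$ is large. Up to a constant factor, $D(x)$ is an $m$th difference of $G_{\tilde f}(x,\cdot)$, with step at most $\chi t_m$ and nodes in $[\chi\widetilde Q,2\chi\widetilde Q]$. It vanishes if $\chi(x)=0$. Otherwise Lemma~\ref{lem:G}\,\ref{G2} gives
\[
|D|\le C(\chi t_m)^m(\chi\widetilde Q)^{-m}\widetilde Q^{\,r}\le C\delta^{-mN_4}(\ell/\rho)^{d_2}.
\]
We fix $d_2$ so large that, for every $\tilde f$,
\begin{equation}\label{eq:Dup}
\int_{\Omega\setminus B(x_1,\rho)}D^2\chi K\,dx\le\delta^{N_5+2}.
\end{equation}

There is now an exponent $N_6$ with $\|V\|_{L^\infty}+2M+\|D\|_{C^\alpha(\overline\Omega)}\le\delta^{-N_6}$. Let $E=\delta^{-N_7}$ with $N_7>2N_6$. For $z\in\{-1,0,1\}$ put
\[
\Xi_z=(R_{V+zD+a}\chi)(R_{V+zD}K),
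\]
and expand both factors in their Neumann series in $zD$. By Lemma~\ref{lem:R}\,\ref{R3}, for $j\le2$ we have in $L^2(\Omega)$
\begin{align*}
E^{j+1}(R_{V+a}D)^jR_{V+a}\chi&=D^j\chi+O(\delta^{-2N_6}E^{-\kappa}),\\
E^{j+1}(R_VD)^jR_VK&=D^jK+O(\delta^{-2N_6}E^{-\kappa}).
\end{align*}
In $\Xi_1-2\Xi_0+\Xi_{-1}$ only the terms of positive even order in $z$ survive. There are three terms of order two, each counted twice. The remaining terms are $O(\delta^{-4N_6}E^{-6})$ in $L^1(\Omega)$. Thus
\[
E^4(\Xi_1-2\Xi_0+\Xi_{-1})=6D^2\chi K+O(\delta^{-4N_6}E^{-\kappa})\qquad\text{in }L^1(\Omega).
\]
Fix $N_7$ so large that this error is at most $\delta^{N_5+2}$, and set
\[
\Theta_{\tilde f,a}=\delta^{-N_5}E^4(\Xi_1-2\Xi_0+\Xi_{-1}).
\]
By \eqref{eq:Dup}, this weight differs by $O(\delta^2)$ in $L^1(\Omega)$ from a nonnegative function that vanishes outside $B(x_0,3\rho)$. This gives \eqref{eq:loc1}, and \eqref{eq:Dlow} gives \eqref{eq:loc2}.
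\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first prove the corresponding statement for the averaged quantities.

\begin{lemma}\label{lem:final}
Let $\Omega'$ be admissible. There is $N$ such that the following holds for all small $\delta>0$. If $f_1,f_2\in\F$ and $\|\Lambda_{f_1}-\Lambda_{f_2}\|_*\le\delta^N$, then
\begin{gather}
|P_{f_1}(x_0,Y_0)-P_{f_2}(x_0,Y_0)|\le\delta,\label{eq:fin1}\\
\min\big(|P_{f_1}(x_0,Y_0)|,\,|q_1(x_0)-q_2(x_0)|\big)\le\delta\label{eq:fin2}
\end{gather}
for all $x_0\in\Omega'$ and $0\le Y_0\le1/\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reductions.} Both left-hand sides are $\alpha$-H\"older in $x_0$ with constant $C\delta^{-r}$. By Lemma~\ref{lem:cut}\,\ref{C2}, it suffices to bound them by $\delta/2$ at points where $\chi(x_0)\ge\delta^{N_0}$ for all $\chi\in\X$, with $N_0$ large. At such a point put
\[
t=Y_0/\chi(x_0),\qquad\Pi_j=P_{f_j}(\cdot,t\chi).
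\]
Then $\Pi_j(x_0)=P_{f_j}(x_0,Y_0)$, and $\|\Pi_j\|_{C^\alpha}\le\delta^{-N_1}$ uniformly in $\chi$.

We shall use Proposition~\ref{prop:local} with $\delta_1=\delta^{N_0+N_1+2}$ in place of $\delta$. Choose $N_2$, independent of $\chi$, so that $\delta^{-N_2}$ bounds $t$, $\delta_1^{-1}$, and the quantities $E$, $|b_i|$, $\|V_{f_j,\mu_i}\|_{L^\infty}$ and the sizes of the $\mu_i$ that it provides. We also require it to bound $\|\chi Q\|_{L^\infty}$ for all polynomials $Q$ occurring in these pumps.

Put $z=\delta^{5N_2}$ and $L=z^{-2}$. Let $d$ be as in Proposition~\ref{prop:local}, and let $\chi$ be the cutoff given by Proposition~\ref{prop:reduce} for these $d$ and $L$. For small $\delta$ we have $(\log L)^4\le\delta_1^{-1}$. So if $N$ is large, then
\begin{equation}\label{eq:Dclose}
|\D_{f_1}-\D_{f_2}|\le z^2
\end{equation}
at all arguments that occur below.

\emph{Step 2. The nonlinear part.} If $|\Pi_j(x_0)|\le\delta/4$ for both $j$, there is nothing to prove. By symmetry we may assume $|\Pi_1(x_0)|>\delta/4$. Apply Proposition~\ref{prop:local} to $f=f_1$ and write $\Theta_j=\Theta_{f_j,0}$.

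For $\mu\in\{\mu_1,\mu_2,\mu_3\}$ put $\pi_j=(R_{V_{f_j,\mu}}\chi)(R_{V_{f_j,\mu}}K)$. The resolvent identity gives
\[
\D_{f_j}(\mu,E)-\D_{f_j}(\mu,E+z)=z\int_\Omega\pi_j\,dx+O(z^2)
\]
and
\begin{multline*}
\D_{f_j}\big((1-z)\mu+z[0],E\big)-\D_{f_j}\big((1-z)\mu+z[t],E\big)\\
=z\int_\Omega\Pi_j\pi_j\,dx+O(z^2\delta^{-2N_2}).
\end{multline*}
Divide by $z$, use \eqref{eq:Dclose}, and sum with the coefficients $b_i$. Since $Cz\delta^{-3N_2}\le\delta_1$, we obtain
\[
\Big|\int\Theta_1-\int\Theta_2\Big|\le\delta_1,\qquad\Big|\int\Pi_1\Theta_1-\int\Pi_2\Theta_2\Big|\le\delta_1.
\]
On the other hand, \eqref{eq:loc1} gives
\[
\Big|\int\Pi_j\Theta_j-\Pi_j(x_0)\int\Theta_j\Big|\le\delta^{-N_1}\delta_1\Big(1+\Big|\int\Theta_j\Big|\Big),\qquad j=1,2.
\]
As $\int\Theta_1\ge1$, these inequalities imply $|\Pi_1(x_0)-\Pi_2(x_0)|\le C\delta^{-N_1}\delta_1\le\delta/2$. This proves \eqref{eq:fin1} for every admissible set.

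\emph{Step 3. The potential.} We may assume $|P_{f_1}(x_0,Y_0)|>\delta/2$, and we again apply Proposition~\ref{prop:local} to $f=f_1$. Put $a=q_2-q_1$, so that $|a|\le2M$ and $\|a\|_{C^\alpha}\le C$.

Use \eqref{eq:fin1} on the admissible set $\Omega''$ of Lemma~\ref{lem:cut}, with $z$ in place of $\delta$. This is allowed after increasing $N$. Since $\chi=0$ outside $\Omega''$, it shows that
\[
\|V_{f_2,\mu_i}-(V_i+a)\|_{L^\infty(\Omega)}\le z,\qquad\text{where }V_i=V_{f_1,\mu_i}.
\]
By the resolvent identity and \eqref{eq:Dclose},
\begin{align*}
\int_\Omega a\,(R_{V_i+a}\chi)(R_{V_i}K)\,dx&=\langle(R_{V_i}-R_{V_i+a})\chi,K\rangle\\
&=\D_{f_1}(\mu_i,E)-\D_{f_2}(\mu_i,E)+O(z)=O(z).
\end{align*}
Summing with the coefficients $b_i$ gives $|\int a\,\Theta_{f_1,a}|\le\delta_1$. Now \eqref{eq:loc1} and \eqref{eq:loc2} yield $|a(x_0)|\le C\delta_1\le\delta/2$, which proves \eqref{eq:fin2}.
\end{proof}

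\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=\|\Lambda_{f_1}-\Lambda_{f_2}\|_*$. The left-hand sides of \eqref{eq:stab1} and \eqref{eq:stab2} are uniformly bounded, so we may assume that $\eps$ is small. Apply Lemma~\ref{lem:final} with a small $\delta>\eps^{1/N}$.

By \eqref{eq:fin1} and Lemma~\ref{lem:G}\,\ref{G4}, the left-hand side of \eqref{eq:stab1} is at most $C\delta^{1/(m+1)}$. By \eqref{eq:fin2}, at each $x\in\Omega'$ either $|q_1(x)-q_2(x)|\le\delta$, or $|P_{f_1}(x,\cdot)|\le\delta$ on $[0,M]$. In the second case $|g_1(x,\tau)|\le C\delta^{1/(m+1)}$ for $|\tau|\le M$. In both cases the left-hand side of \eqref{eq:stab2} is at most $C\delta^{1/(m+1)}$. Letting $\delta\downarrow\eps^{1/N}$ proves the theorem with $\theta=1/(N(m+1))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $a_{j,I}\ge1/M$, the derivatives $f_j'$ are uniformly bounded below. Hence $f_j\in\F$ after replacing $\alpha$ by $\min(\alpha,r_1)$ and enlarging $M$. The functions $|\tau|^{r_i}\tau$ are linearly independent, so $\sup_{|\tau|\le1}\big|\sum_ic_i|\tau|^{r_i}\tau\big|$ is comparable to $\sum_i|c_i|$. Thus \eqref{eq:stab1} bounds the differences $a_{1,i}-a_{2,i}$. Moreover $\sup_{|\tau|\le1}|g_1(x,\tau)|\ge c$, so \eqref{eq:stab2} bounds $q_1-q_2$.
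\end{proof}

\section{Instability of the inverse problem for linear equations}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Only the estimate for the DN maps needs proof. Put $X^\sigma=L^2(0,T;H^\sigma(\R^n))$. Let $\mathcal G$ and $\mathcal G_0$ be the solution operators with zero initial data for $\partial_t^2+A$ in $\Omega$ and for $\partial_t^2+(-\Delta)^s$ in $\R^n$, respectively. Then $\mathcal G$ is bounded on $L^2(\Omega_T)$, and $\mathcal G_0$ maps $X^\sigma$ to $X^{\sigma+s}$.

Call a family of functions \emph{regular} if, for each $\zeta'\in C_c^\infty(\Omega)$ and each $\sigma$, its products with $\zeta'$ are bounded in $X^\sigma$.

\emph{Step 1. Interior regularity.} Suppose that $w$ is bounded in $X^0$ and solves $(\partial_t^2+(-\Delta)^s)w=F$ in $\Omega_T$, with zero initial data in $\Omega$ and with $F$ regular. We claim that $w$ is regular. Indeed,
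\[
\zeta'w=\mathcal G_0\big(\zeta'F+[(-\Delta)^s,\zeta']w\big).
\]
The operator $(-\Delta)^s$ is the sum of a pseudodifferential operator of order $2s$ and an operator mapping $L^2$ into every Sobolev space. So the commutator maps $L^2(\R^n)\cap H^\sigma_{\mathrm{loc}}(\Omega)$ continuously to $H^{\sigma+1-2s}(\R^n)$. Each use of the formula therefore gains $1-s>0$ derivatives, which proves the claim.

It follows that $\mathcal G$ preserves regular families that are bounded in $L^2(\Omega_T)$. It also follows that $\zeta'(\mathcal G-\mathcal G_0)\zeta'$ maps $X^0$ to every $X^\sigma$. By time reversal, the same holds for the adjoints. By duality,
\begin{equation}\label{eq:smooth}
\zeta'(\mathcal G-\mathcal G_0)\zeta'\colon X^{-\sigma}\to X^0\qquad\text{is bounded for every }\sigma\ge0.
\end{equation}

\emph{Step 2. The Born series.} Let $\|\varphi\|_{L^\infty},\|\vartheta\|_{L^\infty}\le1$. Then $F=-(-\Delta)^s\varphi|_{\Omega_T}$ and $\vartheta K$ are regular and bounded. Write $q=q_\lambda^+$. The operator $q\mathcal G$ has norm $O(\lambda^{-j})$, so the Born series for $\pm q$ converge geometrically when $\lambda$ is large. Their even terms agree. By \eqref{eq:output}, the numerator in \eqref{eq:norm} equals
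\[
2|c_{n,s}|\,\bigg|\sum_{i\text{ odd}}\big\langle(q\mathcal G)^iF,\mathcal G^*(\vartheta K)\big\rangle_{L^2(\Omega_T)}\bigg|.
\]
The terms with $i\ge N$ contribute $O(\lambda^{-N})$. It remains to show that each single odd term is $O(\lambda^{-\infty})$.

We claim that for $i\ge1$,
\begin{equation}\label{eq:born}
(q\mathcal G)^iF=\sum_{|p|\le i,\ p\equiv i\ (\mathrm{mod}\ 2)}e^{\mathrm ip\lambda x_1}a_p+O(\lambda^{-\infty})\qquad\text{in }X^0,
\end{equation}
where the amplitudes $a_p$ are regular and supported in $\supp\zeta\times[0,T]$. For $i=1$ this holds because $\mathcal GF$ is regular.

For the induction step, note first that $\mathcal Ga_0$ is regular. If $p\ne0$, then $e^{\mathrm ip\lambda x_1}a_p=O(\lambda^{-\sigma})$ in $X^{-\sigma}$. So \eqref{eq:smooth} gives
\[
\zeta\mathcal G(e^{\mathrm ip\lambda x_1}a_p)=\zeta\mathcal G_0(e^{\mathrm ip\lambda x_1}a_p)+O(\lambda^{-\infty}).
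\]
The operator $e^{-\mathrm ip\lambda x_1}\mathcal G_0e^{\mathrm ip\lambda x_1}$ commutes with spatial derivatives, so it is bounded on each $X^\sigma$ uniformly in $\lambda$. Multiplication by $\cos(\lambda x_1)$ changes $p$ by $\pm1$. This proves \eqref{eq:born}.

For odd $i$, the frequency $p=0$ does not occur in \eqref{eq:born}. Since $\mathcal G^*(\vartheta K)$ is regular, integration by parts in $x_1$ shows that the $i$th term is $O(\lambda^{-\infty})$, uniformly in $\varphi$ and $\vartheta$.
\end{proof}

\end{document}
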